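\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\hT}{\widehat{T^*Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
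\title[Negatively curved holomorphic Lagrangians]{Negatively curved Lagrangian submanifolds of holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the holomorphic Weinstein neighbourhood theorem, in dimension at least two, for compact K\"ahler manifolds of strongly negative curvature and for irreducible compact quotients of bounded symmetric domains. We also prove that a Lagrangian with ample canonical bundle in a compact K\"ahler symplectic manifold never has a Weinstein neighbourhood, even formally. Hence none of the former manifolds is Lagrangian in a compact hyperk\"ahler manifold or in a complex torus. This excludes, in particular, all fake projective planes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A \defterm{holomorphic symplectic manifold} is a complex manifold $M$ with a closed non-degenerate holomorphic $2$-form $\sigma$. A holomorphic immersion $f\colon Z\to M$ is \defterm{Lagrangian} if $f^*\sigma=0$ and $\dim M=2\dim Z$. The basic example is the zero section of the cotangent bundle $(T^*Z,\sigma_\can)$. In real symplectic geometry this is the only local model: by Weinstein's theorem (\cite{Wei}), a Lagrangian submanifold has a neighbourhood symplectomorphic to a neighbourhood of the zero section.

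The holomorphic statement is false in general. It fails, for instance, for the fibres of a non-isotrivial elliptic K3 surface. Amerik and Verbitsky (\cite{AV}) prove it for Lagrangians that can be contracted to a point, and show that these are projective spaces. The formal side of the problem is well understood. Kapustin and Rozansky (\cite{KR}) describe formal symplectic neighbourhoods by Maurer--Cartan elements in the Dolbeault complex of $\Sym^{\geq2}T_Z$, and in the algebraic setting a theorem of Tomi\'c (\cite{Tom}) identifies them with $(-1)$-shifted Poisson structures on $Z$. In both descriptions the invariants lie in the groups $H^1(Z,\Sym^kT_Z)$ for $k\geq2$.

There is also a global problem: which compact manifolds are Lagrangian in some \emph{compact K\"ahler} symplectic manifold? Many varieties of general type are. Curves on K3 surfaces are examples, and so is the surface of lines of a smooth cubic threefold, inside the variety of lines of a cubic fourfold (\cite{Voi}). For a general cubic this surface has ample cotangent bundle. So Lagrangians can be quite negative, and it is natural to ask whether a ball quotient of dimension at least two, or a more general negatively curved manifold, can occur.

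We settle both the local and the global problem for the negatively curved manifolds of Siu's rigidity theory (\cite{Siu}). To our knowledge both were open for these manifolds, already for fake projective planes.

\subsection{Main results}
We consider compact complex manifolds of dimension at least two of the following two types:
\begin{enumerate}
\item[(a)] K\"ahler manifolds whose curvature is strongly negative in the sense of Siu (Definition~\ref{def:siu}), such as ball quotients and the surfaces of Mostow and Siu (\cite{MS});
\item[(b)] quotients of a bounded symmetric domain $D$ by a torsion-free irreducible cocompact lattice in $\Aut^0(D)$. The domain itself may be reducible.
\end{enumerate}
We call a compact complex manifold \defterm{rigidly negative} if it has a finite \'etale cover which is a product of one or more manifolds of these types. Our local result makes no assumption on the ambient manifold.

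\begin{theorem}[\ref{thm:weinstein}]
Let $Z$ be a rigidly negative Lagrangian submanifold of a holomorphic symplectic manifold $M$. There is a unique germ of holomorphic symplectomorphism $(T^*Z,Z)\to(M,Z)$ which is the identity on $Z$.
\end{theorem}

In a compact K\"ahler manifold the opposite happens, under a much weaker hypothesis on $Z$. We write $\hT$ for the formal neighbourhood of the zero section.

\begin{theorem}[\ref{thm:nostandard}]
Let $Z$ be a compact complex manifold with ample canonical bundle, and let $\sigma$ be a holomorphic $2$-form on a compact K\"ahler manifold $M$. There is no formal map $F\colon\hT\to M$ with $F^*\sigma=\sigma_\can$.
\end{theorem}

Comparing the two situations leads to our main result.

\begin{theorem}[\ref{thm:main}]
Let $L\to M$ be a Lagrangian immersion into a compact K\"ahler holomorphic symplectic manifold. Then $L$ is not rigidly negative. More generally, no rigidly negative manifold can be immersed in $L$ with trivial normal bundle.
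\end{theorem}

\begin{corollary}[\ref{cor:main}]
Let $L\to M$ be as above, with $L$ compact.
\begin{enumerate}
\item If the universal cover of $L$ is a bounded symmetric domain, then a finite \'etale cover of $L$ is a product of curves.
\item $L$ is not homotopy equivalent to a manifold of type \textup{(a)}.
\item If $L$ is a surface with the Betti numbers of $\PP^2$, then $L\cong\PP^2$.
\end{enumerate}
\end{corollary}

No information on the deformation type of $M$ is used. The proof has three steps.
\begin{itemize}
\item In Section~\ref{sec:formal} we show that if the groups $H^1(Z,\Sym^kT_Z)$ vanish, then $\hT$ is the only Lagrangian thickening of $Z$. We also find a copy of $\hT$ inside certain isotropic thickenings.
\item In Section~\ref{sec:vanishing} we show that these groups vanish for rigidly negative manifolds, by the Bochner method of Calabi and Vesentini (\cite{CV}).
\item In Section~\ref{sec:maps} we study maps out of $\hT$. A formal map always converges. If the target is compact K\"ahler, the image lies in a Moishezon subvariety and the map is algebraic. It cannot pull a holomorphic form back to $\sigma_\can$, because $T^*Z$ has infinite volume.
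\end{itemize}
The three steps are combined in Section~\ref{sec:proof}.

\section{Preliminaries}

Manifolds are complex and connected, and sheaves are taken in the analytic topology. We use the following notation:
\begin{itemize}
\item $Z$ is a compact manifold of dimension $n\geq1$, with holomorphic tangent bundle $T$ and canonical bundle $K_Z$;
\item $T^*Z$ is the total space of the cotangent bundle, $\lambda$ is its tautological $1$-form, and $\sigma_\can=d\lambda$;
\item sections of $\Sym^kT$ are viewed as functions on $T^*Z$ that are homogeneous of degree $k$ on the fibres.
\end{itemize}
A vector bundle is \defterm{unipotent} if it has a filtration by subbundles with trivial quotients.

\subsection{Thickenings}
A \defterm{thickening} $\widehat X$ of $Z$ is a sequence of complex spaces $Z=Z_0\subset Z_1\subset\cdots$ which, over small open sets $V\subset Z$, is isomorphic to the sequence of infinitesimal neighbourhoods of $V\times\{0\}$ in $V\times\C^r$. We write $\calA=\lim\calO_{Z_k}$, and $I\subset\calA$ for the ideal of $Z$. In such a chart, $\calA=\calO_V[[y_1,\dots,y_r]]$. Differential forms and vector fields on $\widehat X$ are defined in charts, with coefficients in $\calA$. A \defterm{formal map} out of $\widehat X$ is a compatible sequence of holomorphic maps out of the $Z_k$.

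An immersion $Z\to M$ is locally an embedding. The local infinitesimal neighbourhoods glue to a thickening, the \defterm{formal neighbourhood} of $Z$, which comes with a formal map to $M$. For $\hT$ we have $\calA=\prod_{k\geq0}\Sym^kT$.

\begin{defn}
An \defterm{isotropic thickening} is a thickening together with a closed $2$-form $\sigma$ whose pullback to $Z$ is zero. Contraction with $\sigma$ then gives a morphism $\sigma^\flat\colon T\to I/I^2$. The thickening is \defterm{Lagrangian} if $\sigma^\flat$ is an isomorphism.
\end{defn}

The form of a Lagrangian thickening is non-degenerate. We will need the relative Poincar\'e lemma.

\begin{lm}\label{lm:poincare}
In a chart of a thickening, a closed form of positive degree with zero pullback to $Z$ has a primitive with coefficients in $I$. On any open set, a closed $1$-form with coefficients in $I$ has a unique primitive in $I$, and this primitive lies in $I^2$.
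\end{lm}
\begin{proof}
Give $y_i$ and $dy_i$ weight one and write the form as $\eta=\sum_{k\geq1}\eta_k$. With $e=\sum y_i\partial_{y_i}$, Cartan's formula shows that $\sum_k\frac1k\iota_e\eta_k$ is a primitive. A function in $I$ with zero differential vanishes. So primitives of $1$-forms are unique in $I$, and they glue. Finally, if $g$ and all the $\partial g/\partial y_i$ lie in $I$, then $g\in I^2$.
\end{proof}

\subsection{Negative Ricci curvature}\label{ssec:ricci}
For a K\"ahler metric on $Z$ we write $R(u,\bar v,a,\bar b)=\langle\Theta(u,\bar v)a,b\rangle$, where $\Theta$ is the Chern curvature of $T$.

In this subsection $K_Z$ is ample. By the Aubin--Yau theorem (\cite{Yau}) we may fix a K\"ahler metric with negative Ricci curvature. For a holomorphic section $s$ of $\Sym^kT$ over an open set $V$, put
\[\|s\|_V=\sup\{|s(p)| : p\in T^*V,\ |p|\leq1\}.\]

\begin{lm}\label{lm:contraction}
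Let $V'\Subset V$ be open subsets of $Z$. There is $\tau<1$ such that $\|s\|_{V'}\leq\tau^k\|s\|_V$ for all $k$ and all $s\in H^0(V,\Sym^kT)$.
\end{lm}
\begin{proof}
Let $p$ be a unit covector at a point $x\in\overline{V'}$. The curvature of the cotangent bundle, evaluated on $p$, is a Hermitian form on $T_x$. Its trace is positive, because the Ricci curvature is negative. Choose a holomorphic disc $\gamma$ centred at $x$ and tangent to a direction in which this form is positive. Choose a holomorphic section $\tilde p$ of the cotangent bundle along $\gamma$ with $\tilde p(0)=p$ and $\nabla\tilde p(0)=0$. Then
\[\log|\tilde p(\zeta)|^2=\operatorname{Re}(a\zeta^2)-c|\zeta|^2+O(|\zeta|^3)\]
with $a\in\C$ and $c>0$. Restrict $\zeta\mapsto e^{-a\zeta^2/2}\tilde p(\zeta)$ to a small closed disc. We obtain a holomorphic disc in $T^*V$, centred at $p$, whose boundary lies in $\{|\cdot|<\tau_p\}$ for some $\tau_p<1$.

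Translating this disc in local coordinates gives a disc with the same property centred at any $p'$ close to $p$. The maximum principle and homogeneity give $|s(p')|\leq\tau_p^k\|s\|_V$. The unit covectors over $\overline{V'}$ form a compact set, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:h0}
For every line bundle $A$ on $Z$ there is an integer $C\geq1$ such that $H^0(Z,A^m\otimes\Sym^kT)=0$ whenever $m\geq0$ and $k>Cm$. In particular $H^0(Z,\Sym^kT)=0$ for $k\geq1$.
\end{cor}
\begin{proof}
Choose finitely many open sets $V'_a\Subset V_a$ such that the $V'_a$ cover $Z$ and $A$ is trivialized near each $\overline{V_a}$. Let $B\geq1$ bound the transition functions, and let $\tau<1$ work in Lemma~\ref{lm:contraction} for all $a$. For a section with local expressions $s_a$, put $\mu=\max_a\|s_a\|_{V_a}<\infty$. Every point of $V_a$ lies in some $V'_b$, so $\mu\leq B^m\tau^k\mu$. Take $C$ with $B\tau^C\leq1$.
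\end{proof}

\section{Rigidity of Lagrangian thickenings}\label{sec:formal}

This section is purely formal and uses no curvature assumption. We treat Lagrangian thickenings first, and then reduce a class of isotropic thickenings to them.

\subsection{Lagrangian thickenings}
In the language of \cite{Tom}, the hypothesis of the next proposition forces every $(-1)$-shifted Poisson structure on $Z$ to be equivalent to zero; compare also \cite{KR}. We give a direct proof in the analytic setting. It follows the proof of Weinstein's theorem by Euler-like vector fields (\cite{Mei}).

\begin{prop}\label{prop:formalweinstein}
Assume that $H^1(Z,\Sym^kT)=0$ for all $k\geq2$. Then every Lagrangian thickening $(\widehat X,\sigma)$ is isomorphic to $(\hT,\sigma_\can)$, by an isomorphism which is the identity on $Z$.
\end{prop}
\begin{proof}
We first construct a global primitive of $\sigma$. Cover $Z$ by charts $V_a$. By Lemma~\ref{lm:poincare} there are $1$-forms $\theta_a$ with coefficients in $I$ such that $d\theta_a=\sigma$. Moreover $\theta_a-\theta_b=dg_{ab}$ for a \v Cech cocycle $(g_{ab})$ with values in $I^2$.

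We have $I^k/I^{k+1}\cong\Sym^kT$, and the first \v Cech cohomology of any cover injects into $H^1$. So for $k\geq2$, a cocycle with values in $I^k$ is, modulo $I^{k+1}$, the coboundary of a cochain with values in $I^k/I^{k+1}$. This cochain lifts to $I^k$ in each chart. Iterating and summing $I$-adically, we find $g_a\in I^2(V_a)$ with $g_{ab}=g_a-g_b$. The forms $\theta_a-dg_a$ glue to a $1$-form $\theta$, with coefficients in $I$, such that $d\theta=\sigma$.

Define a vector field $e$ by $\iota_e\sigma=\theta$. Its coefficients lie in $I$, and
\[\iota_e\theta=0,\qquad \mathcal L_e\theta=\theta.\]
In a chart with coordinates $x$ on $Z$, write
\[\theta\equiv\sum_{i,j}y_i\,\big(a_{ij}(x)\,dx_j+b_{ij}(x)\,dy_j\big)\pmod{I^2}.\]
The matrix $(a_{ij})$ is invertible, since it represents $\sigma^\flat$ up to sign. The coefficients of $dx_j\wedge dx_l$ in $\sigma$ lie in $I$. Comparing the coefficients of $dx_j$ in $\iota_e\sigma=\theta$ therefore gives $\sum_ie(y_i)a_{ij}\equiv\sum_iy_ia_{ij}$ modulo $I^2$. Hence $e$ acts on $I^k/I^{k+1}$ as multiplication by $k$, for all $k\geq0$.

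It follows that $\calA/I^{k+1}$ is the direct sum of the eigensheaves of $e$ for the eigenvalues $0,\dots,k$, and that the $j$-th eigensheaf maps isomorphically to $I^j/I^{j+1}$. Since $e$ is a derivation, we get an isomorphism of algebras $\calA\cong\prod_j\Sym^j(I/I^2)$. Thus $\widehat X$ is the formal neighbourhood of the zero section in its normal bundle $N$, and $e$ is the Euler vector field.

The form $\theta$ has weight one and is killed by $\iota_e$. In linear coordinates on $N$ it therefore reads $\sum a_{ij}(x)y_i\,dx_j$. This means that $\theta=\Phi^*\lambda$ for a morphism of vector bundles $\Phi\colon N\to T^*Z$. Finally $\Phi$ is an isomorphism, because $d\theta$ is non-degenerate.
\end{proof}

\subsection{Isotropic thickenings}

\begin{prop}\label{prop:slice}
Assume that $H^1(Z,\Sym^kT)=0$ for all $k\geq1$. Let $(\widehat X,\sigma)$ be an isotropic thickening such that $\sigma^\flat$ is injective and its cokernel is a unipotent vector bundle. Then there is a formal map $\hT\to\widehat X$, equal to the identity on $Z$, which pulls $\sigma$ back to $\sigma_\can$.
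\end{prop}
\begin{proof}
Let $E$ be the cokernel. By induction on a filtration of $E$,
\begin{equation}\label{eq:twisted}
H^1(Z,E^*\otimes\Sym^kT)=0\qquad(k\geq1).
\end{equation}
The case $k=1$ lets us choose a splitting $I/I^2=T\oplus E$. We will construct a sub-thickening $\widehat W\subset\widehat X$ in which the conormal bundle of $Z$ is $(I/I^2)/E$. The restriction of $\sigma$ makes $\widehat W$ Lagrangian, so Proposition~\ref{prop:formalweinstein} then finishes the proof.

Call an ideal $J\subset\calA$ \emph{$k$-admissible} if locally $J=(u_1,\dots,u_r)+I^{k+1}$, where the $u_i\in I$ lift a frame of $E$. The only $1$-admissible ideal is the preimage $J_1$ of $E$ in $I$. Take a chart $\calA=\calO_V[[y,u]]$ in which $y$ and $u$ lift frames of $T$ and $E$. By the formal implicit function theorem, the $k$-admissible ideals over $V$ are the ideals
\[\big(u-H_2(x,y)-\dots-H_k(x,y)\big)+I^{k+1},\]
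where $H_j$ is homogeneous of degree $j$ in $y$, with holomorphic coefficients. The ideal determines the $H_j$.

Suppose that a global $k$-admissible ideal $J_k$ is given. Consider the sheaf of $(k+1)$-admissible ideals $J$ with $J+I^{k+1}=J_k$. Since
\[I^{k+1}/(J_1I^k+I^{k+2})=\Sym^{k+1}T,\]
a local section $h$ of $\Hom(E,\Sym^{k+1}T)$ acts on this sheaf: add to each generator $u_i$ of $J$ a lift to $I^{k+1}$ of the value of $h$ on the class of $u_i$. The new ideal depends neither on the generators nor on the lifts. In a chart, this action translates $H_{k+1}$. So our sheaf is a torsor under $\Hom(E,\Sym^{k+1}T)$, and by \eqref{eq:twisted} it has a global section $J_{k+1}$.

The ideals $J_k$ define $\widehat W$. In each chart it is the graph $u=\sum_{j\geq2}H_j(x,y)$.
\end{proof}

\section{Vanishing theorems in negative curvature}\label{sec:vanishing}

We now verify the hypothesis of Proposition~\ref{prop:slice} for rigidly negative manifolds. The method is the one used by Calabi and Vesentini (\cite{CV}) for $H^1(Z,T)$. For irreducible quotients of polydiscs, vanishing theorems of this kind are due to Matsushima and Shimura (\cite{MSh}). We include the proofs because we need all symmetric powers.

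\subsection{The Bochner formula}
Let $Z$ be K\"ahler, let $E$ be a Hermitian holomorphic vector bundle, and let $D'$ be the $(1,0)$-part of its Chern connection. Let $(e_j)$ be a unitary frame of $T$ at a point. For an $E$-valued $(0,1)$-form $\varphi$, put $\varphi_j=\varphi(\bar e_j)$ and
\[Q_E(\varphi)=\sum_{j,l}\Big(\langle\Theta_E(e_j,\bar e_l)\varphi_j,\varphi_l\rangle-\langle\Theta_E(e_j,\bar e_j)\varphi_l,\varphi_l\rangle\Big).\]
This is the curvature term $\langle[i\Theta_E,\Lambda]\varphi,\varphi\rangle$ of the Bochner--Kodaira--Nakano identity (\cite[Chapter VII]{Dem}). So if $\varphi$ is $\bar\partial$-harmonic, then
\begin{equation}\label{eq:bochner}
\int_Z|D'\varphi|^2+\int_ZQ_E(\varphi)=0.
\end{equation}
The curvature of $T^{\otimes k}$ is the sum of the curvatures of its factors. Hence
\begin{equation}\label{eq:tensor}
Q_{T^{\otimes k}}(\varphi)=\sum_{s=1}^k\sum_\alpha Q_T(\varphi^{s,\alpha}).
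\end{equation}
Here the $T$-valued forms $\varphi^{s,\alpha}$ are the coefficients of $\varphi$ in a unitary basis of the tensor product of all factors but the $s$-th.

Let $H$ be the Hermitian form on $T\otimes\overline T$ given by
\[H(a\otimes\bar v,\,b\otimes\bar w)=R(a,\bar v,w,\bar b),\]
and write $H(\zeta)=H(\zeta,\zeta)$. The terms with $j=l$ cancel in $Q_T$, and the K\"ahler symmetries of $R$ give
\begin{equation}\label{eq:QH}
Q_T(\varphi)=-\sum_{j<l}H(\varphi_l\otimes\bar e_j-\varphi_j\otimes\bar e_l).
\end{equation}

\subsection{Strongly negative curvature}

\begin{defn}[\cite{Siu}]\label{def:siu}
The curvature is \defterm{strongly negative} if $H(\zeta)<0$ for every non-zero tensor of the form $\zeta=a\otimes\bar v-b\otimes\bar w$.
\end{defn}

\begin{lm}\label{lm:typea}
If $Z$ is of type \textup{(a)}, then $K_Z$ is ample and $H^1(Z,T^{\otimes k})=0$ for all $k\geq1$.
\end{lm}
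\begin{proof}
Taking $b=0$ shows that the bisectional curvature is negative. Hence so is the Ricci curvature, and $K_Z$ is ample. Since $n\geq2$, the tensors in \eqref{eq:QH} all vanish only if $\varphi=0$. So $Q_T$ is positive definite, and by \eqref{eq:tensor} so is $Q_{T^{\otimes k}}$. By \eqref{eq:bochner} every harmonic form vanishes.
\end{proof}

\subsection{Locally symmetric manifolds}
Let $D=D_1\times\dots\times D_s$ be a bounded symmetric domain with irreducible factors $D_i$. Write the complexified Lie algebra of $\Aut^0(D)$ as $\fp^-\oplus\fk\oplus\fp^+$. Here $\fk$ is the complexified isotropy algebra of a point, and $\fp^+$ is the holomorphic tangent space there. We use the index $i$ for the corresponding objects of $D_i$. Each $\fp_i^-$ is an irreducible $\fk_i$-module, and some central element of $\fk_i$ acts on it as the identity.

We use the metric given by the Killing form $\kappa$. Its curvature is
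\[R(a,\bar v,w,\bar b)=-\kappa([a,\bar v],[w,\bar b]).\]
Thus $-H(\zeta)$ is the squared norm of the image of $\zeta$ under the bracket $\fp^+\otimes\fp^-\to\fk$.

\begin{lm}\label{lm:kernel}
The form $Q_T$ is positive semidefinite on $\Hom(\fp^-,\fp^+)$. Its kernel is contained in the sum of the spaces $\Hom(\fp_i^-,\fp_i^+)$ with $\dim D_i=1$.
\end{lm}
\begin{proof}
By \eqref{eq:QH} we have $Q_T\geq0$, and $Q_T(\varphi)=0$ if and only if $[\varphi x,y]=[\varphi y,x]$ for all $x,y\in\fp^-$. Assume this, and put $\beta(x,y)=\kappa(\varphi x,y)$. The form $\beta$ determines $\varphi$. Pairing the relation with $Y\in\fk$ gives
\[\beta(x,Yy)=\beta(y,Yx).\]
Choosing $Y$ to act as the identity shows that $\beta$ is symmetric. So every $Y\in\fk$ is self-adjoint for $\beta$. Choosing $Y$ to act as the projection onto $\fp_i^-$ shows that $\beta(\fp_i^-,\fp_j^-)=0$ for $i\neq j$.

A commutator of self-adjoint operators is skew-adjoint. It is also self-adjoint if it lies in $\fk$. Therefore $[\fk,\fk]\,\fp^-$ lies in the kernel of $\beta$. If $\dim D_i\geq2$, irreducibility gives $[\fk_i,\fk_i]\,\fp_i^-=\fp_i^-$, so $\beta$ vanishes on $\fp_i^-$.
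\end{proof}

\begin{lm}\label{lm:typeb}
If $Z=\Gamma\backslash D$ is of type \textup{(b)}, then $K_Z$ is ample and $H^1(Z,T^{\otimes k})=0$ for all $k\geq1$.
\end{lm}
\begin{proof}
The Ricci curvature is negative, so $K_Z$ is ample. Write $T=\bigoplus T_i$ according to the factors of $D$. Let $\varphi$ be a harmonic $(0,1)$-form with values in $T^{\otimes k}$. By \eqref{eq:bochner}, \eqref{eq:tensor} and Lemma~\ref{lm:kernel}, we have $D'\varphi=0$, and $\varphi$ is a sum of sections $\varphi^{(i)}$ of $\overline{T_i^*}\otimes T_i^{\otimes k}$, where $D_i$ runs over the factors that are discs. The $T_i^{\otimes k}$ are distinct parallel summands of $T^{\otimes k}$. So each $\varphi^{(i)}$ is killed by $\bar\partial$ and by $D'$.

Let $z$ be the coordinate of such a disc $D_i$, and let $g(z)=|\partial_z|^2$. On $D$, write $\varphi^{(i)}=f\,d\bar z\otimes\partial_z^{\otimes k}$. The two equations say that $f$ is constant along the other factors and that $g^k\bar f$ is holomorphic in $z$. We obtain a holomorphic differential $\psi=g^k\bar f\,dz^{k+1}$ on $D_i$, which is invariant under the image of $\Gamma$ in $\Aut(D_i)$.

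Since $\dim D\geq2$, the disc $D_i$ is a proper factor. As $\Gamma$ is irreducible, its image in $\Aut(D_i)$ is dense (\cite[Chapter V]{Rag}). So $\psi$ is invariant under the rotations about every point of $D_i$, and $\psi=0$.
\end{proof}

\begin{prop}\label{prop:vanishing}
If $Z$ is rigidly negative, then $K_Z$ is ample and $H^1(Z,\Sym^kT)=0$ for all $k\geq1$.
\end{prop}
\begin{proof}
Ampleness descends along finite \'etale covers, and pullback along such covers is injective on cohomology. So we may assume that $Z=\prod Z_i$, with each $Z_i$ of type (a) or (b). Then $K_Z$ is ample, and $\Sym^kT$ is a direct sum of external tensor products of bundles $\Sym^{k_i}T_{Z_i}$ with $\sum k_i=k$. In each summand some $k_i$ is positive. The corresponding factor has no $H^0$, by Corollary~\ref{cor:h0}. It has no $H^1$, by Lemmas~\ref{lm:typea} and~\ref{lm:typeb}, since it is a direct summand of a tensor power. We conclude by the K\"unneth formula.
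\end{proof}

\section{Maps from a neighbourhood of the zero section}\label{sec:maps}

Throughout this section $K_Z$ is ample, and we keep the metric of Section~\ref{ssec:ricci}. For $\varepsilon>0$ we put $U_\varepsilon=\{p\in T^*Z:|p|<\varepsilon\}$.

\subsection{Convergence}
Convergence theorems under positivity of the normal bundle go back to Griffiths (\cite{Gri}), Commichau and Grauert (\cite{CG}), and Hirschowitz (\cite{Hir}). Our source is a vector bundle, so a short majorant argument in the manner of Ueda (\cite{Ued}) is enough.

\begin{prop}\label{prop:convergence}
Every formal map $F\colon\hT\to M$ to a complex manifold comes from a holomorphic map $U_\varepsilon\to M$, for some $\varepsilon>0$.
\end{prop}
\begin{proof}
Choose finitely many open sets $V'_a\Subset V_a\Subset V''_a$ of $Z$ such that the $V'_a$ cover $Z$ and $F|_Z$ maps $V''_a$ into a coordinate chart of $M$. In that chart $F=\sum_{k\geq0}F_{a,k}$, where $F_{a,k}$ is a tuple of holomorphic sections of $\Sym^kT$ over $V''_a$. We use the maximum norm on tuples and put
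\[m_k=\max_a\|F_{a,k}\|_{V_a}<\infty.\]

Let $g_{ab}$ be the coordinate changes of $M$. For $x\in V_a\cap V_b$, let $g^{(l)}_{ab}$ be the $l$-th Taylor coefficient of $g_{ab}$ at $F_{b,0}(x)$, viewed as an $l$-linear map. By the Cauchy estimates there is a constant $B$ such that $g^{(l)}_{ab}$ has norm at most $B^l$, for all $l\geq1$, $a$, $b$ and $x$. For $k\geq1$ we have
\[F_{a,k}=g^{(1)}_{ab}(F_{b,k})+\sum_{l\geq2}\ \sum_{\substack{k_1+\dots+k_l=k\\k_i\geq1}}g_{ab}^{(l)}(F_{b,k_1},\dots,F_{b,k_l}).\]
Given $x\in V_a$, choose $b$ with $x\in V'_b$ and apply Lemma~\ref{lm:contraction} to the first term. With one $\tau<1$ valid for all $b$, we get
\[m_k\leq B\tau^km_k+\sum_{l\geq2}B^l\sum_{\substack{k_1+\dots+k_l=k\\k_i\geq1}}m_{k_1}\cdots m_{k_l}.\]
Choose $k_0\geq1$ such that $B\tau^k\leq\frac12$ for $k>k_0$. For these $k$, the number $m_k$ is at most twice the double sum.

By the implicit function theorem, the equation
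\[w=\sum_{k=1}^{k_0}m_kt^k+2\sum_{l\geq2}B^lw^l\]
has a holomorphic solution $w(t)=\sum_{k\geq1}w_kt^k$ near $t=0$. Induction on $k$ gives $m_k\leq w_k$. So each series $\sum_kF_{a,k}$ converges over $V_a$ on covectors of small norm. For small $\varepsilon$ the sums define maps to $M$. They agree on overlaps because they agree formally.
\end{proof}

\subsection{Meromorphic functions}
Let $\overline P$ be the projective completion of the vector bundle $T^*Z$. It is a projective manifold of dimension $2n$, and we write $K$ for its function field. The next lemma is the dimension count used by Hartshorne (\cite{Har}) for formal schemes with ample normal bundle.

\begin{lm}\label{lm:algebraic}
Every meromorphic function $\phi$ on $U_\varepsilon$ is algebraic over $K$.
\end{lm}
\begin{proof}
Let $x_1,\dots,x_{2n}$ be a transcendence basis of $K$. Let $\Delta$ be the sum of the polar divisors of $\phi,x_1,\dots,x_{2n}$ in $U_\varepsilon$, and put $A=\calO(\Delta)|_Z$. The monomials of degree at most $m$ in these $2n+1$ functions are sections of $\calO(m\Delta)$.

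Filter the sections by their order of vanishing along $Z$. Corollary~\ref{cor:h0} gives
\[h^0(U_\varepsilon,\calO(m\Delta))\leq\sum_{k=0}^{Cm}h^0(Z,A^m\otimes\Sym^kT)=h^0\big(\overline P,(A\otimes\calO_{\overline P}(C))^m\big),\]
where $\calO_{\overline P}(1)$ is the line bundle of the divisor at infinity. The right-hand side is $O(m^{2n})$, while the number of monomials grows like $m^{2n+1}$. So the monomials are linearly dependent for large $m$.
\end{proof}

\subsection{Compact curves}
If the target is not projective, it may have few meromorphic functions. We use compact curves to get around this.

\begin{lm}\label{lm:curves}
There is a dense open subset $O\subset T^*Z$ such that every point of $O$ lies on an irreducible compact curve in $T^*Z$ which meets the zero section.
\end{lm}
\begin{proof}
Let $P$ be the bundle of lines in $T^*Z$ and let $\ell$ be its tautological line bundle. The direct image of $\ell^{-k}$ on $Z$ is $\Sym^kT$. Choose a line bundle $A$ on $Z$ such that $A\otimes\ell^{-1}$ is ample on $P$. If $\ell^{-1}$ were pseudoeffective, then $A\otimes\ell^{-t}$ would be big for every integer $t\geq1$. For $t>C$ this contradicts Corollary~\ref{cor:h0}.

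By \cite[Theorem 0.2]{BDPP}, a line bundle on a projective manifold is pseudoeffective if it has non-negative degree on all irreducible curves that move in a covering family. So every point of a dense Zariski open subset of $P$ lies on an irreducible curve on which $\ell$ has positive degree. Let $O$ be the set of non-zero covectors over this subset.

For $p\in O$, let $\Sigma$ be the normalization of such a curve through $[p]$, and let $c\in\Sigma$ lie over $[p]$. For large $N$, the bundle $\ell^N|_\Sigma$ has a section $s$ with $s(c)=p^{\otimes N}$. This section has a zero, since the degree is positive. Consider the compact curve $\{w\in\ell|_\Sigma:w^{\otimes N}=s\}$ and an irreducible component through $(c,p)$. This component surjects onto $\Sigma$, so it meets the zero section. Its image in $T^*Z$ is the required curve.
\end{proof}

We use two facts about an irreducible closed analytic subset $Y$ of a compact K\"ahler manifold.
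\begin{itemize}
\item The space of $1$-cycles of $Y$ has countably many irreducible components, all compact (\cite{Fuj,Lie}). Consequently, the points that can be joined to a given point by a connected chain of compact curves in $Y$ form a countable union of closed analytic subsets.
\item If any two points of $Y$ can be joined by such a chain, then $Y$ is Moishezon. This is Campana's theorem (\cite{Cam}).
\end{itemize}

\begin{prop}\label{prop:moishezon}
Let $F\colon U_\varepsilon\to M$ be a holomorphic map to a compact K\"ahler manifold. The smallest closed analytic subset $Y\subset M$ containing $F(U_\varepsilon)$ is irreducible and Moishezon.
\end{prop}
\begin{proof}
The set $Y$ is irreducible because $U_\varepsilon$ is a connected manifold. Fix $y_0\in F(Z)$. Write the set of points joined to $y_0$ by a chain of curves in $Y$ as a countable union of closed analytic sets $S_i$. The union contains $F(Z)$, since $Z$ is projective.

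For $j\geq1$, let $O_j$ be the set of points of $O$ which lie on a curve as in Lemma~\ref{lm:curves} that is contained in $U_j$. By Baire's theorem some $O_j$ is not meagre. Scaling the fibres, we get a non-meagre subset $(\varepsilon/j)O_j$ of $U_\varepsilon$. Each of its points is joined to $Z$ by a compact curve in $U_\varepsilon$, so $F$ maps it into $\bigcup S_i$.

Hence one of the analytic sets $F^{-1}(S_i)$ is not meagre. It is then all of $U_\varepsilon$, and $S_i=Y$. Campaign's hypothesis of chain connectedness thus holds for $Y$, and $Y$ is Moishezon by \cite{Cam}.
\end{proof}

\subsection{The volume obstruction}

\begin{thm}\label{thm:nostandard}
Let $Z$ be a compact complex manifold with ample canonical bundle, and let $\sigma$ be a holomorphic $2$-form on a compact K\"ahler manifold $M$. There is no formal map $F\colon\hT\to M$ with $F^*\sigma=\sigma_\can$.
\end{thm}
\begin{proof}
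Suppose that $F$ exists. By Proposition~\ref{prop:convergence} it converges on some $U_\varepsilon$, and $F^*\sigma=\sigma_\can$ there. Let $Y$ be as in Proposition~\ref{prop:moishezon}. By Moishezon's theorem (\cite{Moi}) there is a bimeromorphic morphism $\widetilde Y\to Y$ from a projective manifold. The pullback $\tilde\sigma$ of $\sigma$ to $\widetilde Y$ is holomorphic, hence algebraic.

The image of $F$ lies in no proper closed analytic subset of $Y$. So $F^*$ embeds $\C(\widetilde Y)$ in the field of meromorphic functions on $U_\varepsilon$. Let $K'$ be the subfield generated by $K$ and $\C(\widetilde Y)$. It is a finite extension of $K$, by Lemma~\ref{lm:algebraic}. Choose a smooth projective model $X$ of $K'$ with morphisms
\[q\colon X\to\widetilde Y,\qquad\rho\colon X\to\overline P\]
that induce the two inclusions of fields. The morphism $\rho$ is surjective and generically finite.

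Let $x_1,\dots,x_{2n}$ be a transcendence basis of $K$. The forms $dx_i\wedge dx_j$ with $i<j$ are a basis of the rational $2$-forms on $X$ over $K'$. They are also linearly independent over the meromorphic functions on $U_\varepsilon$. So rational $2$-forms on $X$ inject into meromorphic $2$-forms on $U_\varepsilon$. This injection sends $q^*\tilde\sigma$ to $F^*\sigma$, and $\rho^*\sigma_\can$ to $\sigma_\can$. Therefore
\[\rho^*\sigma_\can=q^*\tilde\sigma.\]
The right-hand side is holomorphic on the compact manifold $X$, so
\[\deg(\rho)\int_{T^*Z}\sigma_\can^n\wedge\bar\sigma_\can^n=\int_Xq^*\big(\tilde\sigma^n\wedge\overline{\tilde\sigma}{}^n\big)<\infty.\]
But $\sigma_\can^n\wedge\bar\sigma_\can^n$ is a volume form on $T^*Z$, and the automorphism $p\mapsto2p$ multiplies it by $4^n$. Its integral is therefore infinite, a contradiction.
\end{proof}

Together with Proposition~\ref{prop:formalweinstein}, this gives a necessary condition for being Lagrangian.

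\begin{cor}\label{cor:nonvanishing}
If $K_Z$ is ample and $Z$ has a Lagrangian immersion into a compact K\"ahler holomorphic symplectic manifold, then $H^1(Z,\Sym^kT)\neq0$ for some $k\geq2$.
\end{cor}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The neighbourhood theorem}

\begin{thm}\label{thm:weinstein}
Let $Z$ be a rigidly negative Lagrangian submanifold of a holomorphic symplectic manifold $(M,\sigma)$. There is a unique germ of holomorphic symplectomorphism $(T^*Z,Z)\to(M,Z)$ which is the identity on $Z$.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:vanishing} and~\ref{prop:formalweinstein}, there is a formal map $F\colon\hT\to M$ which extends the inclusion of $Z$ and satisfies $F^*\sigma=\sigma_\can$. It converges by Proposition~\ref{prop:convergence}. The resulting map is symplectic, hence a local biholomorphism. It is injective on the compact set $Z$, hence on a neighbourhood of $Z$.

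For uniqueness, let $G$ be a germ of symplectomorphism of $T^*Z$ fixing $Z$ pointwise. The form $G^*\lambda-\lambda$ is closed and has coefficients in $I$. By Lemma~\ref{lm:poincare}, on $\hT$ it is the differential of a global section of $I^2$. This section is zero by Corollary~\ref{cor:h0}. So $G$ preserves $\lambda$, and therefore the Euler vector field. It is then the germ of a vector bundle automorphism of $T^*Z$, and the only such automorphism preserving $\lambda$ is the identity.
\end{proof}

\subsection{Non-existence of Lagrangian immersions}

\begin{thm}\label{thm:main}
Let $L\to M$ be a Lagrangian immersion into a compact K\"ahler holomorphic symplectic manifold $(M,\sigma)$. No rigidly negative manifold can be immersed in $L$ with trivial normal bundle. In particular, $L$ is not rigidly negative.
\end{thm}
\begin{proof}
Suppose that $Z$ is rigidly negative and that $Z\to L$ is an immersion with trivial normal bundle $\nu$, possibly of rank zero. The formal neighbourhood of the composite immersion $Z\to M$ is an isotropic thickening. Let $T^\perp$ be the symplectic orthogonal of $T$ in $T_M|_Z$. The morphism $\sigma^\flat$ is injective, and its cokernel is the dual of $T^\perp/T$. Since $L$ is Lagrangian, we have $T\subset T_L|_Z\subset T^\perp$, and this gives an exact sequence
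\[0\to\nu\to T^\perp/T\to\nu^*\to0.\]
So the cokernel of $\sigma^\flat$ is unipotent. Propositions~\ref{prop:vanishing} and~\ref{prop:slice} give a formal map $\hT\to M$ which pulls $\sigma$ back to $\sigma_\can$. As $K_Z$ is ample, this contradicts Theorem~\ref{thm:nostandard}.
\end{proof}

\begin{cor}\label{cor:main}
Let $L\to M$ be a Lagrangian immersion of a compact manifold into a compact K\"ahler holomorphic symplectic manifold.
\begin{enumerate}
\item If the universal cover of $L$ is a bounded symmetric domain, then a finite \'etale cover of $L$ is a product of curves.
\item $L$ is not homotopy equivalent to a manifold of type \textup{(a)}.
\item If $L$ is a surface with the Betti numbers of $\PP^2$, then $L\cong\PP^2$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The fundamental group of $L$ has a subgroup of finite index which is a product of irreducible lattices (\cite[Theorem 5.22]{Rag}). So a finite \'etale cover of $L$ is a product of curves and of manifolds of type (b). A factor of type (b) would be immersed in $L$ with trivial normal bundle, which Theorem~\ref{thm:main} forbids.

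(2) The manifold $L$ is K\"ahler. By Siu's rigidity theorem (\cite{Siu}), a compact K\"ahler manifold homotopy equivalent to one of type (a) is biholomorphic or conjugate biholomorphic to it. In both cases $L$ would be of type (a).

(3) A compact K\"ahler surface with these Betti numbers is either $\PP^2$ or a quotient of the ball (\cite{Yau}), and ball quotients of dimension two are of type (a).
\end{proof}

\begin{example}
Let $C_i$ be smooth curves of genus at least two on K3 surfaces $S_i$. Then $\prod C_i$ is Lagrangian in $\prod S_i$. So the products in Corollary~\ref{cor:main}(1) do occur, in every dimension. By Theorem~\ref{thm:nostandard} they have no Weinstein neighbourhood. Thus the assumption on the dimension in (a) and (b) is needed in both Theorem~\ref{thm:weinstein} and Theorem~\ref{thm:main}.

In the same way, the surface of lines of a general cubic threefold shows that in neither theorem can strong negativity be replaced by ampleness of the cotangent bundle.
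\end{example}

\section{Future developments}

Corollary~\ref{cor:main} determines which bounded symmetric domains can cover a compact Lagrangian in a compact K\"ahler symplectic manifold: they are exactly the polydiscs. In the example above, the ambient manifold is itself a product. We expect that this cannot be avoided, but we have not proved it.

\begin{conjecture}
An irreducible compact hyperk\"ahler manifold of dimension at least four admits no Lagrangian immersion from a product of curves of genus at least two.
\end{conjecture}

One may also ask whether negative sectional curvature is enough in Theorem~\ref{thm:main}. By Corollary~\ref{cor:nonvanishing}, to exclude such a K\"ahler manifold $Z$ it would suffice to prove that $H^1(Z,\Sym^kT)=0$ for all $k\geq2$. The argument of Section~\ref{sec:vanishing} does not give this in arbitrary dimension.

\end{document}
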